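\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}{Lemma}[section]
\newtheorem{thms}{Theorem}[section]
\newtheorem{props}{Proposition}[section]
\newtheorem{cors}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The range of the growth rank for $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Toms's theorem that, for each $n \in \mathbb{N} \cup \{\infty\}$,
some simple, nuclear, and non-type-I $C^*$-algebra has growth rank and topological
dimension growth both equal to $n$. Our algebra is an infinite tensor product of
homogeneous algebras, twisted by automorphisms which tend to the identity. The twist
makes the limit simple and leaves the factors asymptotically central, so that the
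$n^{\mathrm{th}}$ tensor power is approximately divisible by construction. Each lower
power has a corner in which no commutator is invertible, and this excludes both
$\mathcal{Z}$-stability and slow dimension growth. The proof uses no classification
theorem, no traces, and no $\mathrm{K}$-theory of $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Elliott's programme to classify simple nuclear $C^*$-algebras by $\mathrm{K}$-theory and
traces requires a regularity hypothesis. For approximately homogeneous (AH) algebras the
traditional one is slow dimension growth, and in general it is $\mathcal{Z}$-stability,
the tensorial absorption of the Jiang-Su algebra $\mathcal{Z}$ (\cite{JS}). Villadsen's
examples (\cite{V1}, \cite{V2}) show that a simple AH algebra may have neither property.
In \cite{To1}, Toms measured this failure by counting the copies of an algebra which must
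be tensored together before each property appears. The two counts are the \emph{growth
rank} and the \emph{topological dimension growth}, and his main theorem says that they
take every value in $\mathbb{N} \cup \{\infty\}$, simultaneously, on simple nuclear
algebras. Fu has recently shown that the growth rank of a simple, separable, nuclear, and
non-elementary algebra of stable rank one is at most two (\cite{Fu}).

The proof in \cite{To1} has three parts. The growth rank is bounded below by finding
perforation in $\mathrm{K}_0$, through an induction on characteristic classes which uses
R{\o}rdam's matching criterion (\cite{R}), and then applying \cite{GJS}. It is bounded
above by showing that a tensor power has a unique trace and real rank zero, and then
applying the reduction and classification theorems of \cite{D} and \cite{EG}. Finally, the
two invariants are identified by a further result which rests on classification. One can
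now replace the last two parts by the equivalence of slow dimension growth and
$\mathcal{Z}$-stability for simple, unital, and infinite-dimensional AH algebras
(\cite{To2}, \cite{W}), but that equivalence is itself a deep theorem.

We use different algebras, for which all of this can be avoided. Start with an infinite
tensor product $\bigotimes_i B_i$ of homogeneous algebras. If the $B_i^{\otimes n}$ have
small dimension compared with their rank, then the $n^{\mathrm{th}}$ tensor power is
approximately divisible, because the factors commute. To obtain a simple algebra we
replace the connecting map $a \mapsto a \otimes 1$ by
\[
a \mapsto a \otimes p_i + g_i(a) \otimes (1-p_i),
\]
where $p_i \in B_i$ is a projection and $g_i$ belongs to a compact connected group of
automorphisms. The products of the $g_i$ can be dense in the group, which gives
simplicity, even though $g_i \to 1$, which keeps the $B_i$ asymptotically central. The
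lower bounds for both invariants come from one question: does the algebra contain an
invertible commutator?

Several of the ingredients are borrowed. The use of Euler classes is Villadsen's. The
choice of dimension comparable to the $(n-1)^{\mathrm{th}}$ power of the rank is from
\cite{To1}, as is the use of $\mathrm{M}_N \oplus \mathrm{M}_{N+1}$ in tensor factors to
obtain approximate divisibility. Infinite tensor products of blocks like ours appear in
Example 4.8 of \cite{HRW}. The closest precedent for our construction is the paper
\cite{DHTW} of Dadarlat, Hirshberg, Toms, and Winter, who make such a product simple by
connecting maps of the form displayed above. What we add is that the automorphisms can be
taken to tend to the identity. The obstruction to commutators, in which off-diagonal
entries are forced to vanish at a common point, is that of Bre\v{s}ar, Jang, and Robert
(Theorem 3.2 of \cite{BJR}), who follow \cite{Ro}. We observe that a single commutator
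suffices to detect the failure of both regularity properties.

Section \ref{gr} contains the definitions and the results which we quote. In section
\ref{comm} we show that either regularity property produces invertible commutators. The
range theorem is proved in section \ref{rangesec}, and section \ref{tens} records a
consequence for tensor factorisation.

\section{The growth rank and dimension growth}\label{gr}

Tensor products of $C^*$-algebras are minimal, and $\mathbb{N} = \{1,2,\ldots\}$. Vector
bundles are complex and carry Hermitian metrics. We write $\theta_l$ for the trivial bundle
of rank $l$, $m\xi$ for the sum of $m$ copies of $\xi$, and $\End(\xi)$ for the
$C^*$-algebra of continuous endomorphisms of $\xi$. A bundle over one factor of a product
space is identified with its pull-back to the product. If $\xi$ and $\eta$ are bundles over
compact spaces $X$ and $Y$, then $\End(\xi) \otimes \End(\eta) = \End(\xi \otimes \eta)$,
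where $\xi \otimes \eta$ is a bundle over $X \times Y$.

As in \cite{To1}, a unital AH algebra is the limit of a sequence of algebras
$D_i = \bigoplus_{l=1}^{n_i} \End(\xi_{i,l})$ with unital connecting maps, where
$\xi_{i,l}$ is a non-zero bundle over a connected finite CW-complex $X_{i,l}$. It has
\emph{slow dimension growth} if the sequence can be chosen so that
\[
\lim_{i \to \infty} \, \max_l \, \frac{\dim (X_{i,l})}{\rank (\xi_{i,l})} = 0.
\]

\begin{dfs}[Toms, \cite{To1}]
The \emph{growth rank} $\mathrm{gr}(A)$ of a $C^*$-algebra $A$ is the infimum of the
$k \in \mathbb{N}$ for which $A^{\otimes k} \otimes \mathcal{Z} \cong A^{\otimes k}$. When
$A$ is unital and AH, its \emph{topological dimension growth} $\mathrm{tdg}(A)$ is the
infimum of the $k \in \mathbb{N}$ for which $A^{\otimes k}$ has slow dimension growth. The
infimum of the empty set is $\infty$.
\end{dfs}

Apart from basic $C^*$-algebra theory, we use the following four facts. The first two
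concern vector bundles, and the last two concern $\mathcal{Z}$.

\begin{enumerate}
\item[(F1)] If $\xi$ and $\eta$ are bundles over a connected finite CW-complex $X$ and
$\rank(\xi) - \rank(\eta) \geq \dim(X)$, then $\eta$ is isomorphic to a direct summand of
$\xi$ (Chapter 9 of \cite{H}).

\item[(F2)] The Euler class satisfies $e(\xi \oplus \eta) = e(\xi)e(\eta)$, is additive on
tensor products of line bundles, and is zero for any bundle with a nowhere vanishing
section. If $\lambda_j$ is the tautological line bundle over $\mathbb{CP}^{d_j}$ and
$t_j = e(\lambda_j)$, then
\[
H^*(\mathbb{CP}^{d_1} \times \cdots \times \mathbb{CP}^{d_i};\mathbb{Z}) =
\mathbb{Z}[t_1,\ldots,t_i]/(t_1^{d_1+1},\ldots,t_i^{d_i+1})
\]
(\cite{MS}, \cite{H}).

\item[(F3)] One has $\mathcal{Z} \cong \mathcal{Z}^{\otimes \infty}$, and $\mathcal{Z}$
contains a unital copy of
\[
Z_{2,3} = \{ f \in \mathrm{C}([0,1],\mathrm{M}_2 \otimes \mathrm{M}_3) \mid
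f(0) \in \mathrm{M}_2 \otimes 1, \ f(1) \in 1 \otimes \mathrm{M}_3 \}
\]
(\cite{JS}).

\item[(F4)] A separable unital $C^*$-algebra $D$ is $\mathcal{Z}$-stable if it is
\emph{approximately divisible}, that is, if for each $N \in \mathbb{N}$ there are unital
$*$-homomorphisms $\mu_i:\mathrm{M}_N \oplus \mathrm{M}_{N+1} \to D$ such that
$\|[\mu_i(x),a]\| \to 0$ for all $x$ and all $a \in D$ (Theorem 2.3 of \cite{TW}).
\end{enumerate}

The proof in \cite{To1} also uses (F4). The work there lies in establishing approximate
divisibility, which we shall do directly.

\section{Invertible commutators}\label{comm}

A unital $C^*$-algebra \emph{has an invertible commutator} if $[x,y] = xy-yx$ is invertible
for some pair of its elements. This property passes to finite direct sums, and from the
domain of a unital $*$-homomorphism to its codomain.

\begin{lms}\label{zcomm}
The algebras $\mathrm{M}_2 \oplus \mathrm{M}_3$ and $\mathcal{Z}$ have invertible
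commutators.
\end{lms}

\begin{proof}
In terms of matrix units, let $x_2 = e_{12}$ and $y_2 = e_{21}$ in $\mathrm{M}_2$, and let
$x_3 = e_{12}+e_{23}$ and $y_3 = e_{21}+2e_{32}$ in $\mathrm{M}_3$. Then
$[x_2,y_2] = \mathrm{diag}(1,-1)$ and $[x_3,y_3] = \mathrm{diag}(1,1,-2)$, which settles the
first case. Define $x,y \in Z_{2,3}$ by
\[
x(t) = (1-t)\, x_2 \otimes 1 + t\, 1 \otimes x_3, \qquad
y(t) = (1-t)\, y_2 \otimes 1 + \sqrt{-1}\, t\, 1 \otimes y_3.
\]
The matrix $[x,y](t)$ is diagonal, with entries $(1-t)^2\alpha + \sqrt{-1}\,t^2\beta$ where
$\alpha \in \{1,-1\}$ and $\beta \in \{1,-2\}$. These never vanish, so $[x,y]$ is
invertible. Now apply (F3).
\end{proof}

The next lemma is a form of Lemma 6.1 of \cite{To1}. We include a proof.

\begin{lms}\label{divide}
Let $\xi$ be a bundle of rank $r$ over a connected finite CW-complex of dimension $d$. If
$r \geq (2N+1)d + N(N-1)$, then there is a unital $*$-homomorphism
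$\mathrm{M}_N \oplus \mathrm{M}_{N+1} \to \End(\xi)$.
\end{lms}

\begin{proof}
By (F1) we have $\xi \cong \eta \oplus \theta_{r-d}$ with $\rank(\eta) = d$, and, by (F1)
again, $\theta_{2d} \cong \eta \oplus \eta'$ for some $\eta'$. Every integer which is at
least $N(N-1)$ has the form $aN + b(N+1)$ with integers $a,b \geq 0$ (take $b$ to be its
remainder modulo $N$). Write $r-(2N+1)d$ in this form. Then
\[
\xi \cong \eta \oplus N(\eta \oplus \eta') \oplus \theta_{aN+b(N+1)}
\cong N(\eta' \oplus \theta_a) \oplus (N+1)(\eta \oplus \theta_b),
\]
and $\mathrm{M}_N \oplus \mathrm{M}_{N+1}$ acts unitally on the right hand side.
\end{proof}

\begin{props}\label{test}
Let $D$ be a simple unital $C^*$-algebra which is either $\mathcal{Z}$-stable or AH with
slow dimension growth. If $q \in D$ is a projection and $qDq$ is not commutative, then
$qDq$ has an invertible commutator.
\end{props}

\begin{proof}
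Recall that a projection in a unital inductive limit is unitarily equivalent to the image
of a projection at some finite stage.

If $D$ is $\mathcal{Z}$-stable, identify it with $D \otimes \mathcal{Z}^{\otimes \infty}$.
We may assume that $q \in D \otimes \mathcal{Z}^{\otimes l}$ for some $l$. Then $q$ commutes
with the next copy of $\mathcal{Z}$, which therefore maps unitally into $qDq$, and Lemma
\ref{zcomm} applies.

Now let $D = \lim D_i$ be a decomposition with slow dimension growth. We may assume that
$q$ comes from a compatible sequence of projections $q_i \in D_i$, defined for large $i$.
Choose $x,y \in qDq$ which do not commute. By simplicity, $1 = \sum_{j=1}^c a_j[x,y]b_j$ for
some $c \in \mathbb{N}$ and $a_j,b_j \in D$. By approximation, for all large $i$ there are
$x',y' \in q_iD_iq_i$ and $a_j',b_j' \in D_i$ such that $\sum_{j=1}^c a_j'[x',y']b_j'$ is
invertible in $D_i$. Consider a summand $\End(\xi)$ of $D_i$, with base of dimension $d$,
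and let $r$ be the rank of $q_i$ in this summand. At each point of the base, $[x',y']$ has
rank at least $\rank(\xi)/c > 0$. Hence $r \geq 2$ and $r \geq \rank(\xi)/c$. When $i$ is
large, the latter inequality gives $r \geq 7d$ in every summand, and so $r \geq 5d+2$. By
Lemma \ref{divide}, $\mathrm{M}_2 \oplus \mathrm{M}_3$ maps unitally into each summand of
$q_iD_iq_i$, and hence into $qDq$. Again Lemma \ref{zcomm} applies.
\end{proof}

\section{A range result}\label{rangesec}

\begin{thms}[Toms, Theorem 4.1 of \cite{To1}]\label{range}
For each $n \in \mathbb{N} \cup \{\infty\}$ there is a simple, unital, and
infinite-dimensional AH algebra $A$ with
\[
\mathrm{tdg}(A) = \mathrm{gr}(A) = n.
\]
In particular, $A$ is separable, nuclear, and not of type I.
\end{thms}

We first construct an algebra $A$ from arbitrary sequences of integers $m_j \geq 2$ and
$d_j \geq 1$, and prove two lemmas about it. The sequences will be chosen at the end.

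Over $\mathbb{CP}^{d_j}$ consider the bundle
\[
\xi_j := \theta_1 \oplus (m_j-1)\lambda_j
\]
of rank $m_j$. Let $B_j := \End(\xi_j)$, and let $p_j \in B_j$ be the projection onto
$\theta_1$. Put
\[
A_i := B_1 \otimes \cdots \otimes B_i, \qquad
X_i := \mathbb{CP}^{d_1} \times \cdots \times \mathbb{CP}^{d_i}, \qquad
r_i := m_1 \cdots m_i,
\]
with $A_0 = \mathbb{C}$, $X_0$ a point, and $r_0 = 1$. Thus $A_i$ is the endomorphism
algebra of a bundle of rank $r_i$ over $X_i$.

The unitary group $\mathrm{U}(d_j+1)$ acts transitively on $\mathbb{CP}^{d_j}$. The action
lifts to $\lambda_j$ in the natural way, and to $\theta_1$ with trivial action on the
fibre, so it induces a point-norm continuous action on $B_j$ which fixes $p_j$. The group
\[
G := \prod_{j=1}^{\infty} \mathrm{U}(d_j+1)
\]
therefore acts continuously on every $A_i$ and transitively on every $X_i$, and
$\|g(a)(gx)\| = \|a(x)\|$ for $g \in G$, $a \in A_i$, and $x \in X_i$.

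Since $G$ is compact, metrisable, and path connected, it contains a sequence
$(h_i)_{i \geq 0}$, every tail of which is dense, such that
\[
g_i := h_ih_{i-1}^{-1} \longrightarrow 1.
\]
Indeed, take any sequence with dense tails, join its $l^{\mathrm{th}}$ term to the next by
a path, and insert finitely many points of that path so that consecutive points are within
$1/l$ of each other. Define unital injective $*$-homomorphisms
\[
\phi_i:A_{i-1} \to A_i = A_{i-1} \otimes B_i, \qquad
\phi_i(a) := a \otimes p_i + g_i(a) \otimes (1-p_i),
\]
and let $A := \lim (A_i,\phi_i)$. This is a unital and infinite-dimensional AH algebra.
Write $\phi_{k,i}:A_k \to A_i$ for the composed maps, and let $C_i \cong B_i$ be the image
in $A$ of $1 \otimes B_i \subseteq A_i$.

\begin{lms}\label{twist}
The algebra $A$ is simple, and $\mathrm{dist}(a, A \cap C_i') \to 0$ for each $a \in A$.
\end{lms}

\begin{proof}
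Let $a \in A_k$ and $i > k$. Since $G$ fixes each $p_j$, induction on $i$ gives
\begin{equation}\label{expand}
\phi_{k,i}(a) = \sum_{S \subseteq \{k+1,\ldots,i\}} g_S(a) \otimes f_S.
\end{equation}
Here $g_S$ is the product of the $g_j$, $j \in S$, with larger indices on the left, and
$f_S \in B_{k+1} \otimes \cdots \otimes B_i$ is the elementary tensor whose factor in $B_j$
is $1-p_j$ if $j \in S$ and $p_j$ otherwise. The $f_S$ are mutually orthogonal projections
which are fixed by $G$ and vanish nowhere.

Suppose that $a \neq 0$, and let $U \subseteq X_k$ be the open set where $a$ does not
vanish. For $S = \{k+1,\ldots,l\}$ we have $g_S = h_lh_k^{-1}$. As $l > k$ varies, these
elements form a dense subset of $G$, so by transitivity the corresponding sets $g_SU$ cover
$X_k$. Finitely many of them suffice. By (\ref{expand}), $\phi_{k,i}(a)$ vanishes nowhere on
$X_i$ when $i$ is large, and so it generates $A_i$ as a closed ideal. Every non-zero closed
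ideal of $A$ contains the image of a non-zero element of some $A_k$, whence $A$ is simple.

For the second assertion it is enough, by density, to consider $a \in A_k$. Put
$b = \phi_{k,i-1}(a)$ for $i > k+1$. The element $b \otimes 1 \in A_i$ commutes with
$1 \otimes B_i$, and (\ref{expand}), applied to $b$, gives
\[
\|\phi_{k,i}(a) - b \otimes 1\| = \|g_i(b) - b\| \leq \sup_{g \in G} \|g_i(g(a)) - g(a)\|.
\]
The right hand side tends to zero because $g_i \to 1$ and the orbit of $a$ is compact.
\end{proof}

\begin{lms}\label{euler}
Let $k \geq 1$ and $s \geq 0$, and suppose that $d_j \geq 2r_j^k$ for every $j > s$. Let
$p \in A$ be the image of $p_1 \otimes \cdots \otimes p_s \in A_s$, so that $p = 1$ if
$s = 0$. Then $(pAp)^{\otimes k}$ is not commutative, and has no invertible commutator.
\end{lms}

\begin{proof}
The projection $p_1 \otimes \cdots \otimes p_s$ is fixed by $G$, so its image in $A_i$ is
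$p_1 \otimes \cdots \otimes p_s \otimes 1$. Thus $pAp$ is the limit, under unital injective
maps, of the non-commutative algebras $\End(\eta_i)$, $i > s$, where $\eta_i$ is the bundle
$\xi_{s+1} \otimes \cdots \otimes \xi_i$ over $X_i$.

Suppose that $(pAp)^{\otimes k}$ has an invertible commutator. Invertibility is an open
condition, so some $\End(\eta_i)^{\otimes k}$ has one. Restricting to the diagonal
$X_i \subseteq X_i^k$, we find $x,y \in \End(\eta_i^{\otimes k})$ with $[x,y]$ invertible,
where $\eta_i^{\otimes k}$ is the fibrewise tensor power over $X_i$.

Multiplying out, we have $\eta_i^{\otimes k} = \theta_1 \oplus \omega$, where $\omega$ is a
sum of line bundles
$\lambda_{s+1}^{\otimes a_{s+1}} \otimes \cdots \otimes \lambda_i^{\otimes a_i}$ whose
exponents are non-negative and not all zero. By (F2), $e(\omega \oplus \omega)$ is the
product of the corresponding linear forms $a_{s+1}t_{s+1} + \cdots + a_it_i$, each taken
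twice. From each form select the non-zero term of largest index. A summand for which this
index is $j$ is a summand of $\eta_j^{\otimes k}$, so $t_j$ is selected at most
$2r_j^k \leq d_j$ times. The product of the selected terms is therefore a positive multiple
of a monomial which is non-zero in $H^*(X_i;\mathbb{Z})$. No coefficient is negative, so
there is no cancellation, and $e(\omega \oplus \omega) \neq 0$.

Let $v$ be the unit section of $\theta_1$. The components of $xv$ and $yv$ in $\omega$ form
a section of $\omega \oplus \omega$, which must vanish at some point $z \in X_i$. Then
$v(z)$ is an eigenvector of both $x(z)$ and $y(z)$, so that $[x,y](z)v(z) = 0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Let $\kappa_i = n-1$ if $n$ is finite, and $\kappa_i = i$ if $n = \infty$. Construct $A$
from the sequences defined recursively by
\[
m_i := 2^i r_{i-1}^{\kappa_i}, \qquad d_i := 2r_i^{\kappa_i}.
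\]
It is simple by Lemma \ref{twist}, and hence so are its tensor powers.

Let $1 \leq k < n$. The hypothesis of Lemma \ref{euler} holds with $s = 0$ if $n$ is
finite, and with $s = k$ if $n = \infty$. So the corner of $A^{\otimes k}$ determined by
$p^{\otimes k}$ is not commutative and has no invertible commutator. By Proposition
\ref{test}, $A^{\otimes k}$ is not $\mathcal{Z}$-stable and does not have slow dimension
growth. Thus $\mathrm{gr}(A) \geq n$ and $\mathrm{tdg}(A) \geq n$, which completes the
proof when $n = \infty$.

Suppose now that $n$ is finite. Then $\dim(X_i) = 2(d_1+\cdots+d_i) \leq 4ir_i^{n-1}$, and
so
\begin{equation}\label{ratio}
\frac{n \dim(X_i)}{m_i^n} \leq \frac{4ni \, r_{i-1}^{n-1}}{m_i} = \frac{4ni}{2^i}
\longrightarrow 0.
\end{equation}
Each of $A_i^{\otimes n}$ and $B_i^{\otimes n}$ is the endomorphism algebra of a bundle of
rank at least $m_i^n$ over a connected finite CW-complex of dimension at most
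$n\dim(X_i)$. Applied to $A^{\otimes n} = \lim A_i^{\otimes n}$, (\ref{ratio}) says that
$A^{\otimes n}$ has slow dimension growth. Applied to $B_i^{\otimes n}$, together with Lemma
\ref{divide} and the fact that $m_i \to \infty$, it gives for each $N$ and all large $i$ a
unital $*$-homomorphism
\[
\mu_i:\mathrm{M}_N \oplus \mathrm{M}_{N+1} \to C_i^{\otimes n} \subseteq A^{\otimes n}.
\]
The image of $\mu_i$ commutes with $(A \cap C_i')^{\otimes n}$. By Lemma \ref{twist}, the
distance to this subalgebra tends to zero for each elementary tensor, and therefore for
each element of $A^{\otimes n}$. So $A^{\otimes n}$ is approximately divisible, and it is
$\mathcal{Z}$-stable by (F4). We conclude that $\mathrm{tdg}(A) = \mathrm{gr}(A) = n$.
\end{proof}

\section{Tensor factorisation}\label{tens}

Toms deduced from his theorem that a tensor product of two simple, nuclear, and non-type-I
algebras can fail to be $\mathcal{Z}$-stable (Corollary 5.1 of \cite{To1}). Robert and
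R{\o}rdam later found such products, even with infinitely many factors, which admit no
unital embedding of $\mathcal{Z}$ (Theorem 7.17 of \cite{RR}). For finite $n$ our proof uses
no proper corner, so it shows that the powers of a single algebra can pass in one step from
having no unital copy of $\mathcal{Z}$ to absorbing it.

\begin{cors}
For each integer $n \geq 2$ there is a simple, unital, and infinite-dimensional AH algebra
$A$ such that $A^{\otimes n}$ is $\mathcal{Z}$-stable, while $\mathcal{Z}$ does not embed
unitally into $A^{\otimes n-1}$.
\end{cors}

\begin{proof}
Take the algebra constructed for Theorem \ref{range}. By Lemma \ref{euler} with $s = 0$,
there is no invertible commutator in $A^{\otimes n-1}$. By Lemma \ref{zcomm}, there is one
in $\mathcal{Z}$.
\end{proof}

\end{document}
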